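\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\expct}{\mathbb{E}}
\newcommand{\str}{\textbf{STR}}
\newcommand{\eps}{\epsilon}

\title{Stretching Stretch with a Single Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Miller, Pachocki, Peng and Xu showed that for any $0<p<1$, a tree that embeds into a given graph and has expected $\ell_p$-stretch $\Oh((1-p)^{-2}\log^p n)$ on every edge can be sampled in expected $\Oh((1-p)^{-1}m\log\log n)$ time.
We give a short proof of this theorem.
The algorithm repeats one clustering step, first at increasing and then at decreasing scales, and one recurrence controls both its stretch and its running time.
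Contracted clusters are replaced by binomial trees of shortcuts.
This makes every level a small explicit forest, and the output is obtained by gluing these forests greedily.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many fast algorithms for symmetric diagonally dominant (SDD) linear systems begin by approximating a graph with a tree~\cite{ST04,KMP11,CKM14}.
Once the rest of such an algorithm runs in $o(m\log n)$ time, the cost of finding the tree starts to matter.
Cohen, Miller, Pachocki, Peng and Xu~\cite{CMP14} brought this cost down to $\Oh(m\log\log n)$ with two relaxations that the applications tolerate.
The tree may have extra (Steiner) vertices as long as it is embeddable in the graph, and stretches are raised to a power $p<1$.
This paper gives a simpler proof of their theorem.

Let $G=(V,E,l)$ be a connected undirected graph with positive edge lengths, and let $T$ be a tree whose vertex set contains $V$.
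Writing $l_T(u,v)$ for distance in $T$, the \emph{stretch} of an edge $e=uv$ is
\[
\str_T(e)=\frac{l_T(u,v)}{l(e)},
\]
and its \emph{$\ell_p$-stretch} is $\str_T(e)^p$.

\begin{theorem}[\cite{CMP14}]
\label{thm:main}
Suppose $G$ has $n$ vertices and $m$ edges, and let $0<p<1$.
There is a randomized algorithm that runs in expected $\Oh(\frac{1}{1-p}m\log\log n)$ time in the RAM model and outputs a tree $T$ embeddable in $G$ such that every edge $e$ satisfies
\[
\expct\left[\str_T(e)^p\right]=\Oh\left(\left(\frac{1}{1-p}\right)^{2}\log^p n\right).
\]
\end{theorem}

We keep the plan of~\cite{CMP14}, in which a coarse bottom-up clustering tells a fine top-down clustering what it may contract.
Three changes shorten its execution.

\begin{itemize}
\item \emph{One step and one recurrence.}
The original proof has two different clustering routines, analyzes each of them, and then analyzes their interaction.
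Here both stages are calls to the same step, and Lemma~\ref{lem:cut} is the only probabilistic analysis beyond that of a single partition.

\item \emph{No implicit representation.}
The original decomposition is too large to write down.
It is stored through pointers into the bottom-up tree, and the output is recovered with off-line lowest common ancestor queries and a tree reconstruction.
Here a contracted cluster is replaced by a binomial tree on the vertices that matter (Lemma~\ref{lem:shortcut}), which needs only their order in a depth-first search.

\item \emph{No centers.}
We do not select nested cluster centers or reduce each level to them.
Levels are glued at arbitrary vertices, by the rule of Kruskal's algorithm.
\end{itemize}

Section~\ref{sec:background} defines embeddability and states the three classical data structure results that we use without proof.
Section~\ref{sec:overview} splits the theorem into two lemmas, which are proved in Sections~\ref{sec:trees} and~\ref{sec:faster}.

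\subsection{Related Works}

Alon, Karp, Peleg and West~\cite{AKPW95} introduced low-stretch spanning trees and built them by repeated clustering and contraction.
Bartal~\cite{Bar96} introduced top-down probabilistic decompositions, and Fakcharoenphol, Rao and Talwar~\cite{FRT04} obtained the optimal stretch $\Oh(\log n)$ for tree metrics that need not be embeddable.
For spanning trees, Elkin et al.~\cite{EEST08} gave the first polylogarithmic bound, and Abraham and Neiman~\cite{AN12} reached average stretch $\Oh(\log n\log\log n)$ in $\Oh(m\log n\log\log n)$ time.
Recently, Hajiaghayi~\cite{Haj26} obtained $\Oh(\log n)$ in polynomial time, and Dorkofikis et al.~\cite{DHP26} gave a simple nearly-linear time construction with stretch $\Oh(\log^5 n)$.
Becker, Emek and Lenzen~\cite{BEL20} build trees that map back to the graph with logarithmic load, and also bound their $\ell_p$-stretch.
None of these results gives the running time of Theorem~\ref{thm:main}, and we know of no proof of it other than that of~\cite{CMP14}.

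Besides the two-stage plan, we borrow three ideas from~\cite{CMP14}: lengthening edges to pay for crossing contracted clusters, absorbing polylogarithmic losses in a gap between exponents, and sharing the weight of an edge geometrically among the levels.
Our partition routine is a discrete version of the random shifts of Miller, Peng and Xu~\cite{MPX13}.
The shortcuts are an instance of an old device from network design, the repeated pairing of marked vertices in a tree (see for example~\cite{Rav94}), and are indexed as in a Fenwick tree~\cite{Fen94}.

Using the same step in both stages has one quantitative benefit.
The bottom-up stage of~\cite{CMP14} gives all edges unit length, and so loses a factor of its scale ratio $\delta=\log^{\Theta(1/(1-p))}n$.
To compensate, the top-down stage looks $\Theta(\frac1{1-p})$ powers of $\delta$ below the current scale.
By our count this amounts to $\Theta((1-p)^{-2}\log\log n)$ levels per edge, which matches the stated running time when $p$ is constant.
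The proof below gives the stated running time for every $p$.

\subsection{Applications}

Our trees have the same guarantees as those of~\cite{CMP14}, and can replace them in the solver of~\cite{CKM14}.
That use calls for a tree on $\Oh(n)$ vertices, which the pruning described at the end of Section~\ref{subsec:tree} provides.

\section{Background}
\label{sec:background}

We use the congestion/dilation notion of embeddability from~\cite{CMP14}, in which the weight of an edge is the reciprocal of its length.

\begin{definition}
A graph $H$ is \emph{embeddable} in $G$ if there are a map $\pi:V_H\to V_G$, a path $P_f$ in $G$ from $\pi(x)$ to $\pi(y)\neq\pi(x)$ for each edge $f=xy$ of $H$, and weights $W(f,e)>0$ for $e\in P_f$, such that
\begin{itemize}
\item every edge $e$ of $G$ has \emph{load} $\sum_{f:\,e\in P_f}W(f,e)\le 1/l_G(e)$, and
\item every edge $f$ of $H$ has \emph{dilation} $\sum_{e\in P_f}1/W(f,e)\le l_H(f)$.
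\end{itemize}
\end{definition}

In our embeddings each vertex of $H$ is a vertex of $G$ or a copy of one, and $\pi$ sends it to that vertex.
We identify a set of edges of $G$ with the subgraph that it forms on $V$.
A forest \emph{separates} an edge if the ends of the edge lie in different trees.
The \emph{diameter} of a forest is the largest diameter of one of its trees.

We assume that $n\ge4$ and that $G$ is simple, since only the shortest of a set of parallel edges matters.
The model is the word RAM with random bits.
The algorithm reads nothing from a length except $\lceil\log_2 l(e)\rceil$, so lengths may be integers or floating-point numbers.
These exponents, as well as $n$ and $\lceil\frac1{1-p}\rceil$, are assumed to fit in a word.

\begin{fact}
\label{fact:tools}
The following hold in the word RAM.
\begin{enumerate}
\item A list of $k$ integers can be sorted in $\Oh(k\log\log k)$ time~\cite{Han04}.
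\item A shortest path tree in an undirected graph with positive integer lengths can be found in linear time~\cite{Tho99}.
\item Any $k\ge n$ union--find operations on $n$ elements take $\Oh(k\,\alpha(k,n))$ time~\cite{Tar75}.
Since $\alpha(k,n)=\Oh(1)$ for $k\ge n\log\log n$, any $k$ operations take $\Oh(k+n\log\log n)$ time.
\end{enumerate}
\end{fact}

\section{Overview}
\label{sec:overview}

Let $L$ be the least power of two with $L\ge 2\log_2 n+6$, and set
\[
\eps=\frac{1}{\lceil 4/(1-p)\rceil},\qquad \beta=4^{1+\eps}.
\]
Since $\eps\le\frac14$, concavity gives $1-4^{-\eps}\ge\eps$.
Scale the lengths by a power of two so that they all exceed $1$.
The \emph{class} of an edge is the positive integer $a(e)=\bigl\lceil\lceil\log_2 l(e)\rceil/(2+2\eps)\bigr\rceil$, and it satisfies
\begin{equation}
\label{eq:class}
l(e)\le\beta^{a(e)}\le 12\,l(e).
\end{equation}
All clustering is done with the \emph{working lengths} $\lambda(e)=4^{a(e)}$.
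The gap between $4$ and $\beta$ is what will let the levels share an edge.

We decompose the graph into nested subgraphs.
Each subgraph comes with a small forest, which only has to reach the vertices where components merge.

\begin{definition}
\label{def:skeletal}
A \emph{skeletal decomposition} consists of subgraphs $\emptyset=G_0\subseteq G_1\subseteq\dots\subseteq G_t=G$, where $G_i$ has only edges of class at most $i$, and \emph{skeletons} $S_1,\dots,S_t$.
Each $S_i$ is a possibly empty weighted forest on a subset of $V$ such that:
\begin{enumerate}
\item\label{c:embed} $S_i$ has diameter at most $L4^i$ and is embeddable in $G_i$ with its working lengths.
\item\label{c:conn} Two vertices of $S_i$ are connected in $S_i$ if and only if they are connected in $G_i$.
\item\label{c:reach} If an edge of $G_i$ joins two different components of $G_{i-1}$, then both of its ends are in $S_i$.
\end{enumerate}
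We put $G_i=G$ for $i>t$.
The decomposition is stored as the list of its nonempty skeletons.
\end{definition}

\begin{lemma}
\label{lem:tree}
From a skeletal decomposition we can compute, in $\Oh(n\log\log n+\sum_i|V(S_i)|)$ time, a tree $T$ embeddable in $G$ such that $l_T(u,v)\le 8L\beta^i/\eps$ for every edge $uv$ of $G_i$.
\end{lemma}

\begin{lemma}
\label{lem:decompose}
In expected $\Oh(\eps^{-1}m\log\log n)$ time we can generate a skeletal decomposition such that for every edge $e$ and every $i\ge0$,
\[
\Pr[e\notin G_i]\le 24\cdot4^{-(1-\eps)(i-a(e))}.
\]
\end{lemma}

Thus an edge has stretch more than about $L\beta^k/\eps$ with probability $\Oh(4^{-(1-\eps)k})$, and its expected $\ell_p$-stretch is bounded by a convergent geometric series.

The natural way to obtain $G_i$ is to partition $G_{i+1}$ at scale $4^i$.
This is slow because an edge takes part in every level above its class.
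Before partitioning, we therefore contract clusters formed between $K$ and $2K$ levels lower, where $K=\Oh(\eps^{-1}\log\log n)$.
These clusters are prepared by running the same step upwards on every $K$th level.
An edge then takes part in $\Oh(K)$ levels in expectation.

\section{From Skeletal Decompositions to Embeddable Trees}
\label{sec:trees}

The tree is built by the greedy procedure in Figure~\ref{fig:build}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.9in}
$T=\textsc{BuildTree}(S_1,\dots,S_t)$
\begin{enumerate}
\item Let $T$ have vertex set $V$ and no edges.
\item For each nonempty skeleton $S_i$, in increasing order of $i$:
\begin{enumerate}
\item Add to $T$ a disjoint copy of $S_i$, with lengths multiplied by $\sigma_i=4^{\lceil\eps i\rceil}/\eps$.
\item For each vertex $v$ of $S_i$ in turn, identify $v$ with its new copy, unless the two are already connected in $T$.
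\end{enumerate}
\item Return $T$.
\end{enumerate}
\end{minipage}}
\caption{Gluing the skeletons into a tree}
\label{fig:build}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We first bound distances.
Let $\Delta_i=8L\beta^i/\eps$.
We claim that after level $i$, the graph $T$ is a forest of diameter at most $\Delta_i$ whose trees partition $V$ in the same way as the components of $G_i$.
This is clear for $i=0$.
For $i\ge1$, consider a component $C$ of $G_i$.

If $C$ contains no vertex of $S_i$, then it is a component of $G_{i-1}$ by Condition~\ref{c:reach}, and its tree does not change.
Otherwise, by Condition~\ref{c:conn}, the vertices of $S_i$ in $C$ form exactly one tree $Y$ of $S_i$.
Every component of $G_{i-1}$ inside $C$ meets $Y$, either because it is all of $C$ or by Condition~\ref{c:reach}.
The tree of each such component is therefore glued to the copy of $Y$ at exactly one vertex.
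The result is a tree of diameter at most
\[
\sigma_iL4^i+2\Delta_{i-1}\le\frac{\Delta_i}{2}+\frac{\Delta_i}{2}.
\]
This proves the claim.
As $G_t=G$ is connected, the output is a tree, and later levels do not alter distances within an existing tree.

To embed the copy of $S_i$, take the embedding from Condition~\ref{c:embed} and divide its weights by $\sigma_i$.
Dilations and lengths both grow by a factor of $\sigma_i$.
An edge $e$ of class $a$ receives load at most $1/(\sigma_i4^a)$ from level $i$, and none if $i<a$.
By~\eqref{eq:class}, its total load is at most
\[
\sum_{i\ge a}\eps\,4^{-a-\eps i}=\frac{\eps}{1-4^{-\eps}}\,\beta^{-a}\le\frac1{l(e)}.
\]
We only identify vertices that have the same image, so this is an embedding of $T$.

Finally, keep the partition of $V$ in a union--find structure.
In each tree of $S_i$, the first vertex is always glued, and a later vertex is glued exactly when it is not yet in the set of the first.
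This takes $\Oh(1)$ operations per vertex of $S_i$.
\end{proof}

\section{Two Stages with One Step}
\label{sec:faster}

This section proves Lemma~\ref{lem:decompose} and then the theorem.
Until Section~\ref{subsec:tree}, edges of $G$ carry their working lengths.

\subsection{The Partition Routine}

The following is a form of the standard low-diameter decomposition~\cite{Bar96,MPX13}.
We include a proof because we want a diameter bound that always holds, and a running time that does not depend on the range of the lengths.

\begin{lemma}
\label{lem:partition}
Let $H$ be a multigraph on at most $n$ vertices with edge lengths $y(e)\in(0,2r]$.
In expected linear time, $\textsc{Partition}(H,r)$ finds a forest $N\subseteq H$ of diameter at most $(L-1)r$ that separates each edge $e$ with probability at most $6y(e)/r$.
\end{lemma}

\begin{proof}
Let $M$ be the power of two with $n\le M<2n$.
Rescale so that $r=M$, and round each length down to an integer.
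This shortens any simple path by less than $M$.
Put a spanning forest of the zero-length edges into $N$ and contract them, so that they are never separated.

Each remaining vertex $x$ independently draws a shift $g_x=Mz+z'$, where $\Pr[z=k]=2^{-k-1}$ for $k\ge0$, and $z'$ is independent and uniform in $\{0,\dots,M-1\}$.
If $s\ge0$ and $k=\lfloor s/M\rfloor$, then $\Pr[g_x=s]=2^{-k-1}/M$ and $\Pr[g_x\ge s]\ge2^{-k-1}$.
Hence for every integer $s$,
\begin{equation}
\label{eq:hazard}
\Pr[g_x\ge s+1]\ge(1-1/M)\Pr[g_x\ge s].
\end{equation}
A shift is at least $\rho=M\log_2(2M)$ with probability $1/(2M)$, so all shifts are below $\rho$ with probability at least $1/2$.
Redraw all of them until this happens.
Join a new source to each $x$ by an edge of length $\rho-g_x$, and compute a shortest path tree by Fact~\ref{fact:tools}.
Delete the source and add the remaining tree edges to $N$.
Every vertex is within $\rho$ of the source, so in the unrounded lengths $N$ has diameter at most $2\rho+M\le(L-1)M$.

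A vertex $v$ lands in a tree whose root $x$ minimizes $\kappa_x(v)=\mathrm{dist}(x,v)-g_x$.
Fix a non-loop edge $uv$ of rounded length $y\ge1$, and let $x$ and $x'$ range over its component.
Say that $x$ \emph{leads by $c$} if $\kappa_x(u)+c\le\kappa_{x'}(u)$ for all $x'\ne x$.
If $x$ leads by $2y+1$, then it is the unique minimizer at both $u$ and $v$, and the edge is not separated.

Consider a single draw of the shifts.
Once the other shifts are fixed, there is an integer $s$ such that $x$ leads by $c$ exactly when $g_x\ge s+c$.
So~\eqref{eq:hazard} gives
\[
\Pr[x\text{ leads by }2y+1]\ge(1-1/M)^{2y+1}\Pr[x\text{ leads by }0].
\]
Some vertex leads by $0$, and at most one leads by $2y+1$.
Summing over $x$, the probability that no vertex leads by $2y+1$ is at most $(2y+1)/M\le3y/M$.
Redrawing at most doubles this probability.
\end{proof}

\subsection{Going Up and Coming Down}

Let $K$ be the least integer with $4^{\eps K}\ge12L^3$, so that $K=\Oh(\eps^{-1}\log\log n)$.
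We say that level $i$ lies in \emph{window} $j=\lfloor i/K\rfloor-1$, which means that $(j+1)K\le i<(j+2)K$.
A step in window $j$ contracts a forest $A_j$, and pays for crossing its trees by adding to each edge the \emph{toll}
\[
\eta_j=L^34^{jK}\le4^{(j+1)K}\le4^i.
\]
The step and the two stages are given in Figure~\ref{fig:decompose}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.9in}
$N=\textsc{Step}(i,G')$, where level $i$ lies in window $j$ and $G'\subseteq G$
\begin{enumerate}
\item Form $H$ from the edges of $G'$ of class at most $i$ by contracting each tree of $A_j$ and discarding loops and isolated vertices.
Give each edge $e$ length $\lambda(e)+\eta_j$.
\item Return $N=\textsc{Partition}(H,4^i)$.
The step \emph{cuts} the edges of $H$ that $N$ separates.
\end{enumerate}
\medskip
$\textsc{Decompose}(G)$
\begin{enumerate}
\item \emph{Up.} Let $A_j=\emptyset$ for $j\le0$.
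For $j=0,1,2,\dots$, set $A_{j+1}=A_j\cup\textsc{Step}((j+1)K,G)$.
Once a spanning tree $A$ is reached, all later $A_j$ equal $A$.
\item Choose a level $t$, no smaller than any class, whose window $j$ has $A_j=A$.
Set $G_{t+1}=G$.
\item \emph{Down.} For $i=t,\dots,1$, set $N_i=\textsc{Step}(i,G_{i+1})$.
Let $G_i$ consist of the edges of $G_{i+1}$ that have class at most $i$ and are not cut by this step.
\end{enumerate}
\end{minipage}}
\caption{The clustering step and its use in both directions}
\label{fig:decompose}
\end{figure}

\begin{lemma}
\label{lem:diam}
Let $N$ be returned by a step at level $i$ in window $j$.
Let $X$ be a forest of diameter at most $\eta_j$ on a subset of $V$ that includes the ends of the edges of $N$.
Suppose that two vertices of $X$ are connected in $X$ exactly when they are connected in $A_j$.
Then $X\cup N$ is a forest of diameter at most $L4^i$.
\end{lemma}

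\begin{proof}
Contracting the trees of $X$ leaves the forest $N$, so $X\cup N$ is a forest.
A path that uses edges $e_1,\dots,e_k$ of $N$ crosses $k+1$ trees of $X$.
By Lemma~\ref{lem:partition}, its length is at most $\sum_s(\lambda(e_s)+\eta_j)+\eta_j\le(L-1)4^i+4^i$.
\end{proof}

Taking $X=A_j$ shows inductively that every $A_j$ is a forest of diameter at most $L4^{jK}\le\eta_j$.
Its edges have class at most $jK$.
The next lemma analyzes both stages at once.

\begin{lemma}
\label{lem:cut}
Let $e$ have class $a$.
In either stage, the step at level $i\ge a$ cuts $e$ with probability at most $12\cdot4^{-(1-\eps)(i-a)}$.
Moreover, for every $j$,
\begin{equation}
\label{eq:sep}
\Pr[A_j\text{ separates }e]\le12\cdot4^{-(1-\eps)(jK-a)}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:sep} is trivial if $jK<a$.
If $jK\ge a$, it is the first claim for the upward step at level $jK$.
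We may therefore use induction on $i$, and assume~\eqref{eq:sep} for the window $j$ of level $i$.

The edge $e$ appears in $H$ only if $A_j$ separates it.
Apply Lemma~\ref{lem:partition} conditionally on all earlier steps, and take expectations:
\begin{align*}
\Pr[e\text{ is cut}]
&\le 6\cdot4^{-i}\bigl(4^a+\eta_j\Pr[A_j\text{ separates }e]\bigr)\\
&\le 6\cdot4^{-(i-a)}+6\cdot\bigl(12L^3\,4^{-\eps(i-jK)}\bigr)\cdot4^{-(1-\eps)(i-a)}.
\end{align*}
Since $i-jK\ge K$, the factor in parentheses is at most $1$.
\end{proof}

In particular, the upward stage reaches a spanning tree with probability $1$.

\subsection{Skeletons from Shortcuts}

Let level $i$ lie in window $j$.
The edges of $A_j$ have class at most $i$, and are contracted in every downward step at level $i$ or above.
Hence $A_j\subseteq G_i$, and $A_j\cup N_i$ is a spanning forest of $G_i$.
This forest would serve as a skeleton, but $A_j$ is too large to copy on every level.
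We replace it with shortcuts.

\begin{lemma}
\label{lem:shortcut}
Let $X\subseteq G$ be a rooted tree of diameter at most $d$, and let $u_0,\dots,u_{k-1}$ be some of its vertices, listed in preorder.
For $0<s<k$, join $u_s$ to $u_{s-2^b}$ by an edge of length $Ld$, where $2^b$ is the largest power of two dividing $s$.
These edges form a tree of diameter at most $L^2d$ that is embeddable in $X$.
\end{lemma}

\begin{proof}
Passing from $s$ to $s-2^b$ clears a bit, and the indices have at most $L/2$ bits.
So we get a tree in which every vertex is within $L/2$ edges of $u_0$.

Route each new edge along its path in $X$, with weight $1/(L\lambda(e))$ on each edge $e$ of the path.
The dilation is at most $Ld$, so it suffices to show that at most $L$ paths use any edge $e$.
The vertices below $e$ form an interval of the preorder, and a path uses $e$ only if exactly one of its ends is in this interval.
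For a fixed $b$, the index ranges $[s-2^b,s]$ are disjoint, so at most two of their paths use $e$, one at each end of the interval.
There are at most $L/2$ values of $b$.
\end{proof}

Let $D_j$ be the set of edges of class less than $(j+2)K$ that are separated by $A_{j-1}$, and let $U_j$ be the set of their ends.
Since $A_{j-1}\subseteq A_j$, the set $D_j$ contains the edges of every graph $H$ formed in window $j$.

Root the spanning tree $A$ and fix a preorder, which induces a preorder on each tree of each $A_j$.
In each tree of $A_j$, apply Lemma~\ref{lem:shortcut} with $d=L4^{jK}$ to the vertices that belong to $U_j$.
This gives a forest $R_j$ on $U_j$ of diameter at most $L^2d=\eta_j$.
For each level $i$ in window $j$, define
\[
S_i=R_j\cup N_i.
\]

\begin{lemma}
\label{lem:valid}
The subgraphs $G_i$, with $G_0=\emptyset$, and the forests $S_i$ form a skeletal decomposition.
\end{lemma}

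\begin{proof}
The step at level $t$ cuts nothing, so $G_t=G$.
The nesting and the restriction on classes hold by construction.
Lemma~\ref{lem:diam} with $X=R_j$ shows that $S_i$ is a forest of diameter at most $L4^i$.
The forest $R_j$ embeds in $A_j$, and $A_j$ and $N_i$ are disjoint sets of edges of $G_i$.
This gives Condition~\ref{c:embed}.

Two vertices of $U_j$ are connected in $R_j\cup N_i$ exactly when they are connected in $A_j\cup N_i$, a spanning forest of $G_i$.
This is Condition~\ref{c:conn}.

Level $i-1$ lies in window $j$ or $j-1$, so $A_{j-1}\subseteq G_{i-1}$.
An edge of $G_i$ between different components of $G_{i-1}$ is thus separated by $A_{j-1}$, and it has class at most $i<(j+2)K$.
It belongs to $D_j$, which gives Condition~\ref{c:reach}.
\end{proof}

\subsection{Returning a Tree}
\label{subsec:tree}

\begin{proof}[Proof of Lemma~\ref{lem:decompose}]
Let $e$ have class $a$.
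The probability bound is trivial for $i<a$.
If $i\ge a$ and $e\notin G_i$, then $e$ was cut by a downward step at level $i$ or above.
The bounds of Lemma~\ref{lem:cut} at least halve with each level, so they sum to at most $24\cdot4^{-(1-\eps)(i-a)}$.

For the running time, let $Z=\sum_j|D_j|$.
The edge $e$ can be in $D_j$ only if $(j-1)K>a-3K$.
Three such $j$ have $(j-1)K\le a$, and by~\eqref{eq:sep} the others contribute $\Oh(1)$ in expectation.
Hence $\expct[Z]=\Oh(m)$.
It remains to run the algorithm in time $\Oh(m\log\log n+KZ)$, counting each call to \textsc{Partition} at its expected cost.
A window with $D_j=\emptyset$ has trivial steps and empty skeletons, so it can be skipped.

Sort the edges by class, and start from $D_{-1}$, the edges of class less than $K$.
Going up, keep the trees of the current forest $A_j$ in a union--find structure, and label the ends of the edges of $D_j$ with their trees.
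To get $D_{j+1}$, take $D_j$ and the edges with class in $[(j+2)K,(j+3)K)$, and keep those that $A_j$ separates.
When the list is empty, the sorted order gives the next window in which an edge arrives.
This uses $\Oh(m+Z)$ union--find operations in all.

With these labels, a step in window $j$ builds $H$ by one scan of $D_j$.
In the downward stage, it ignores the edges that have been marked as cut on a higher level.
The step takes expected $\Oh(|D_j|)$ time, and each window has at most $K+1$ steps.

Finally, number the nonempty windows consecutively.
For every end of every edge of every $D_j$, form the triple consisting of its window, its tree in $A_j$, and its preorder number.
One radix sort of these triples yields all the forests $R_j$ in $\Oh(n+Z)$ time.
Writing down the skeletons takes $\Oh(KZ)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:tree} to the decomposition from Lemma~\ref{lem:decompose}.
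The total size of the skeletons is bounded by the time spent producing them, so the expected running time is $\Oh(\eps^{-1}m\log\log n)$.
The tree is always embeddable in $G$.

Fix an edge $e$ of class $a$, and let $a+k$ be the lowest level whose subgraph contains $e$.
Then $k\ge0$, and Lemma~\ref{lem:tree} and~\eqref{eq:class} give $\str_T(e)\le96L\beta^k/\eps$.
Each value of $k$ has probability at most $\Pr[e\notin G_{a+k-1}]\le96\cdot4^{-(1-\eps)k}$.
Since $(1+\eps)p-(1-\eps)\le p-1+2\eps\le-2\eps$, we conclude that
\[
\expct\left[\str_T(e)^p\right]
\le96\left(\frac{96L}{\eps}\right)^p\sum_{k\ge0}4^{-2\eps k}
=\Oh\left(\frac{\log^pn}{\eps^{1+p}}\right).
\]
As $1/\eps=\Oh(\frac1{1-p})$ and $1+p<2$, the theorem follows.
\end{proof}

If a tree with at most $2n$ vertices is wanted, delete Steiner leaves and suppress Steiner vertices of degree two, which takes linear time.
A merged edge is routed along the concatenation of the old paths with cycles removed, and is contracted if its ends have the same image.
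The tree remains embeddable, and no distance between vertices of $V$ increases.

\end{document}
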